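\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{summ*}{Summary}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\stabsys}{\operatorname{stabsys}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\hM}{\hat M}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Stable systolic inequalities and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a stable systole of a regular covering of a closed oriented manifold is bounded in terms of the volume of the base. If the deck group is nonamenable, then the stable norms of the covering in degrees at least two impose no restriction on the volume, whatever the cohomology ring may be. As a consequence, there is a closed six-manifold whose regular coverings have stable $2$-systolic constant $1/6$ when they are amenable and $0$ otherwise.

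For an arbitrary regular covering we compute the stable systolic constant, up to a dimensional factor, from cup products with coefficients in normed modules. For a class of coverings that includes all those with finite-dimensional homology, this reduces to amenability together with a condition on ordinary cup products.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $M$ is a connected closed oriented smooth manifold of dimension $n\geq 3$, and $2\leq k\leq n-1$. A Riemannian metric $g$ assigns to a real Lipschitz chain $\sum_i r_i\tau_i$ the volume $\sum_i|r_i|\Vol_k(\tau_i)$. Taking the infimum over the cycles in a class $\alpha\in H_k(M;\R)$ gives its \emph{stable norm} $\|\alpha\|_g$. The image of integral homology in real homology is called the \emph{integral lattice}, and the \emph{stable $k$-systole} $\stabsys_k(M,g)$ is the least stable norm of a nonzero lattice class. One puts
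\[ \sigma_k^{st}(M):=\inf_g\frac{\Vol(M,g)}{\stabsys_k(M,g)^{n/k}}. \]
The manifolds for which this number is positive are known. In the next theorem, the sufficiency of the cup product condition is due to Gromov and the rest to Brunnbauer.

\begin{thm}[\cite{Gr83}, 7.4.C; \cite{Br}, Theorem 1.2 and Corollary 1.5]\label{known}
One has $\sigma_k^{st}(M)>0$ precisely when $n=kp$ and some $p$ classes in $H^k(M;\R)$ have nonzero product. For $n=kp$, the value of $\sigma_k^{st}(M)$ depends only on the $p$-linear form that the cup product defines on $H^k(M;\Z)/\mathrm{torsion}$.
\end{thm}

Gromov also found the value $\sigma_2^{st}(\CP^p)=1/p!$, see \cite{Gr99}, Theorem 4.36. More recently, stable $2$-systoles have been estimated in terms of scalar curvature (\cite{CHZ}, \cite{St}).

Now let $\hM\to M$ be a connected regular covering with deck group $\Gamma$. Finite cycles and the lifted metric define the stable norm on $H_k(\hM;\R)$, which may be only a seminorm. Its infimum on the nonzero lattice classes is $\stabsys_k(\hM,g)$. For the universal covering and $k=2$, this is the stable systole of $\pi_2(M)$. Systoles of coverings also enter the definition of systolic category in \cite{KR}. We ask whether there is a constant $C$ with
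\begin{equation}\label{ineq}
\stabsys_k(\hM,g)^{n/k}\leq C\cdot\Vol(M,g)
\end{equation}
for all metrics $g$ on $M$. Equivalently, we ask whether
\[ \sigma_k^{st}(\hM/M):=\inf_g\frac{\Vol(M,g)}{\stabsys_k(\hM,g)^{n/k}} \]
is positive. Any two metrics on $M$ are bi-Lipschitz, so $\stabsys_k(\hM,g)$ vanishes for all $g$ or for none. In the first case \eqref{ineq} is empty and the constant is $\infty$. In the second case we call the covering \emph{nondegenerate} in degree $k$. (A trivial lattice has systole $\infty$ and constant $0$.)

We know of no earlier criterion for \eqref{ineq} when $\Gamma$ is infinite. Our main theorem shows that there is an obstruction which no cup product can overcome.

\begin{thm}\label{main}
Suppose that $\Gamma$ is nonamenable. For every metric $g_0$ on $M$ and every $\varepsilon>0$ there is a metric $g$ on $M$ with $\Vol(M,g)<\varepsilon$ and
\[ \|\alpha\|_g\geq\|\alpha\|_{g_0}\qquad\text{for all }\alpha\in H_k(\hM;\R)\text{ and all }2\leq k\leq n-1. \]
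In particular, $\sigma_k^{st}(\hM/M)=0$ in every degree in which the covering is nondegenerate.
\end{thm}

No finiteness assumption is made on the homology of $\hM$, and $\Gamma$ need not contain a free subgroup. The hypothesis on $\Gamma$ cannot be weakened.

\begin{cor}\label{zero_one}
If $\hM\to M$ induces an isomorphism of the integral lattices in degree $k$, then
\[ \sigma_k^{st}(\hM/M)=\begin{cases}\sigma_k^{st}(M)&\text{if $\Gamma$ is amenable,}\\ 0&\text{otherwise.}\end{cases} \]
\end{cor}

For each $p\geq3$ we will construct a $2p$-manifold with free fundamental group of rank two all of whose regular coverings satisfy this hypothesis for $k=2$, and for which $\sigma_2^{st}(M)=1/p!$. Gromov's sharp inequality for $\CP^p$ then holds on every finite covering of $M$, with the volume of $M$ on the right. On the universal covering it fails with every constant. Thus, amenability is detected by a systolic inequality, as it is by the bottom of the spectrum in the theorem of Brooks \cite{Brooks}.

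Theorem \ref{main} belongs to a criterion valid for all regular coverings. By a \emph{module} we mean a real vector space $E$ with a seminorm and a linear isometric action of $\Gamma$. A class $\beta\in H^k(M;E)$ has a period map $\beta:H_k(\hM;\R)\to E$. We call $\beta$ \emph{separating} if $\|\beta(\alpha)\|\geq1$ for all nonzero lattice classes $\alpha$. A $\Gamma$-invariant multilinear form $T$ on $E$ turns the cup product of $E$-valued classes into a real class, written $T(\beta_1,\ldots,\beta_p)$. For $n=kp$ let
\[ Q(\beta):=\sup_T\,\bigl|\langle T(\beta,\ldots,\beta),[M]\rangle\bigr|, \]
where $T$ ranges over the invariant $p$-linear forms of norm at most one. If $k$ does not divide $n$, let $Q(\beta):=0$.

\begin{thm}\label{criterion}
There is a constant $c_n>0$, depending only on $n$, such that every regular covering satisfies
\[ c_n\inf_\beta Q(\beta)\leq\sigma_k^{st}(\hM/M)\leq n^n\inf_\beta Q(\beta). \]
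The infimum is over all modules $E$ and all separating classes $\beta\in H^k(M;E)$.
\end{thm}

For many coverings the criterion becomes explicit. Call the covering \emph{tame} in degree $k$ if there are finitely many classes $z_1,\ldots,z_r\in H_c^k(\hM;\Z)$ such that the group $H_0$ of lattice classes killed by all translates of the $z_i$ has finite rank $d$. For finite $\Gamma$ we take $r=0$. Coverings with finite-dimensional $k$-th homology are tame, and so are all infinite cyclic coverings (section \ref{examples}).

If the covering is also nondegenerate, we will see that $H_0\cong\Z^d$ and that the kernel $\Gamma_0$ of the action of $\Gamma$ on $H_0$ has finite index. Put $M_0:=\hM/\Gamma_0$. A \emph{frame} is a tuple $b_1,\ldots,b_d\in H^k(M_0;\R)$ that restricts to a basis of $\Hom(H_0,\Z)$. Its \emph{height} is the maximum of $|\langle a_1\smile\cdots\smile a_p,[M_0]\rangle|$, where $n=kp$ and each $a_i$ is a $\Gamma/\Gamma_0$-translate of some $b_j$. The height is zero if $d=0$ or if $k$ does not divide $n$.

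\begin{thm}\label{tame}
Let the covering be tame and nondegenerate in degree $k$. Then $\sigma_k^{st}(\hM/M)>0$ if and only if $\Gamma$ is amenable and the heights of all frames are bounded away from zero.
\end{thm}

For the trivial covering, heights are integers and this is the first assertion of Theorem \ref{known}. For amenable coverings that are not tame we obtain only Theorem \ref{criterion}, and no finite-dimensional test. Degree one and nonorientable manifolds are not treated here.

Our way of producing metrics rests on the monotone maps and extensions of Babenko \cite{Ba92}, \cite{Ba06} and Brunnbauer \cite{Br-hom}, \cite{Br}. Selfmaps of model spaces were used for related purposes in \cite{KS}, \cite{BKSW}, and \cite{Br}. The idea that a nonamenable group can push an obstruction to infinity is due to Block and Weinberger \cite{BW}. Their obstruction is linear, and it is dual to invariant means. Ours is multilinear, and the main analytic step is to show that a nonamenable group has no `multilinear invariant means' either.

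Section \ref{forms} reduces the construction of metrics to a problem about homology classes. Section \ref{analytic} contains the result on multilinear forms, and section \ref{EM} describes the homology of the model spaces. Theorems \ref{main} and \ref{criterion} are proved in section \ref{existence}, and Corollary \ref{zero_one} and Theorem \ref{tame} in section \ref{amenable}. The examples come last.

\section{Forms on simplicial complexes}\label{forms}

Fix modules $E_2,\ldots,E_{n-1}$. Let $Y$ be a finite simplicial complex of dimension at most $n$ with a principal $\Gamma$-covering $\hat Y$, which may be disconnected. An \emph{$E_k$-valued $k$-form} on $Y$ assigns an element of $\Omega^k(\tau)\otimes_\R E_k$ to each closed simplex $\tau$ of $\hat Y$, equivariantly and compatibly with restriction to faces. Such forms compute cohomology with local coefficients, and they extend from subcomplexes (see \cite{Su}, section 7). A \emph{system} is a tuple $\omega=(\omega_2,\ldots,\omega_{n-1})$ of closed forms of this kind.

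\begin{defn}
A smooth Riemannian metric $h$ on a closed simplex of $Y$ is \emph{admissible} for $\omega$ if, on one and hence on every lift of the simplex,
\[ \|\omega_k(v_1,\ldots,v_k)\|\leq|v_1\wedge\cdots\wedge v_k|_h \]
for all $k$ and all tangent vectors $v_i$. The \emph{cost} $a(\omega)$ is the sum, over the $n$-simplices $\tau$ of $Y$, of the infimum of $\Vol(\tau,h)$ over the admissible metrics $h$.
\end{defn}

All sufficiently large metrics are admissible, so the cost is finite. Subdivision does not increase it. Following \cite{Br}, a simplicial map is \emph{$(n,1)$-monotone} if at most one $n$-simplex is mapped onto each $n$-simplex of the target. The next lemma is the counterpart of the comparison and extension axioms of that paper.

\begin{lem}\label{axioms}
\begin{enumerate}
\item If $f:Y'\to Y$ is $(n,1)$-monotone, then $a(f^*\omega)\leq a(\omega)$.
\item Let $Z\subset Y$ be a subcomplex containing all $n$-simplices, and let $\beta_k\in H^k(Y;E_k)$. Every system on $Z$ representing the classes $\beta_k|_Z$ extends to a system of the same cost representing the $\beta_k$.
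\end{enumerate}
\end{lem}

\begin{proof}
(1) On an $n$-simplex that is mapped isomorphically, pull back an admissible metric. If an $n$-simplex is mapped onto a simplex $\tau$ of lower dimension, take an admissible metric $h$ on $\tau$ and any metric $h'$ on the source. Then $f^*h+t^2h'$ is admissible, and its volume tends to zero with $t$.

(2) Choose closed representatives on $Y$. On $Z$ they differ from the given forms by exact forms. Extend the primitives to $Y$ and correct the representatives by their differentials.
\end{proof}

\begin{lem}\label{metric}
Let $\omega$ be a system on a smooth triangulation of $M$, representing classes $\beta_k\in H^k(M;E_k)$. For every $\varepsilon>0$ there is a smooth metric $g$ with $\Vol(M,g)<a(\omega)+\varepsilon$ and
\begin{equation}\label{dominate}
\|\beta_k(\alpha)\|\leq\|\alpha\|_g\qquad\text{for all }\alpha\in H_k(\hM;\R),\ 2\leq k\leq n-1.
\end{equation}
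\end{lem}

\begin{proof}
Choose admissible metrics $h_\tau$ on the $n$-simplices with total volume less than $a(\omega)+\varepsilon$. Choose a smooth metric $G$ on $M$ with $G\geq h_\tau$ on each $\tau$. Let $0\leq\chi_\tau\leq1$ be smooth and compactly supported in the interior of $\tau$, and put
\[ g:=\textstyle\sum_\tau\chi_\tau h_\tau+(1-\sum_\tau\chi_\tau)\,G. \]
This metric is admissible on each $\tau$. It satisfies the volume bound once $\sum\chi_\tau=1$ outside a set of sufficiently small measure.

Given $\alpha$, take a functional $\lambda$ on $E_k$ of norm at most one with $\lambda(\beta_k(\alpha))=\|\beta_k(\alpha)\|$. The real form $\lambda\circ\omega_k$ on $\hM$ has comass at most one. It is closed as a current, because its pieces agree on common faces. Near a given cycle representing $\alpha$, de Rham regularization yields smooth closed forms with the same periods and with comass arbitrarily close to at most one. Integrating them over the cycle proves \eqref{dominate}.
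\end{proof}

We use the following result, which follows from Lemmata 2.2 and 2.3 of \cite{Br-hom}.

\begin{lem}[\cite{Br}, Lemma 3.2]\label{hopf}
Let $Z$ be a connected closed oriented $n$-manifold, embedded as a subcomplex of a simplicial complex $X$. Suppose that $f:M\to X$ is surjective on fundamental groups and that $f_*[M]=[Z]$ in $H_n(X;\Z)$. Then $f$ is homotopic to a map $M\to Z\cup X^{(n-1)}$ that is $(n,1)$-monotone after subdivision.
\end{lem}

Let $X$ be a connected CW complex with fundamental group $\Gamma$, and let $\iota_k\in H^k(X;E_k)$. For $x\in H_n(X;\Z)$ define
\[ A(x):=\inf a(\omega)\in[0,\infty]. \]
Here the infimum is over all smoothly triangulated closed oriented $n$-manifolds $Z$, possibly disconnected, all maps $\phi:Z\to X$ with $\phi_*[Z]=x$, and all systems $\omega$ representing the classes $\phi^*\iota_k$. Disjoint unions show that $A$ is subadditive.

\begin{lem}\label{realize}
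Let $f:M\to X$ induce the epimorphism $\pi_1(M)\to\Gamma$, and put $\beta_k:=f^*\iota_k$. For every $\varepsilon>0$ there is a metric $g$ satisfying \eqref{dominate} with $\Vol(M,g)<A(f_*[M])+\varepsilon$.
\end{lem}

\begin{proof}
Take $(Z,\phi,\omega)$ as above for $x=f_*[M]$, with $a(\omega)<A(x)+\varepsilon$. Join the components of $Z$ by edges and extend $\phi$ over them. The forms extend by zero, as their degrees are at least two. The connected sum of the components has an $(n,1)$-monotone pinching map to this complex. By Lemma \ref{axioms}\,(1) we may therefore assume that $Z$ is connected. (If $Z$ is empty, use a sphere and a constant map.)

Replace $X$ by a homotopy equivalent simplicial complex, and then by the mapping cylinder of a simplicial approximation to $\phi$. Now $Z$ is a subcomplex. Lemma \ref{hopf} deforms $f$ to an $(n,1)$-monotone map into a finite complex $Y$ with $Z\subset Y\subset Z\cup X^{(n-1)}$. By Lemma \ref{axioms} we can extend $\omega$ to $Y$ and pull it back to $M$ without increasing the cost. Lemma \ref{metric} finishes the proof.
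\end{proof}

\section{Two analytic lemmata}\label{analytic}

The first lemma compares a multilinear form with its restrictions to sets that almost cover each point. For $p=2$ it follows from Grothendieck's inequality. The products in the proof are modelled on the Riesz products in Blei's work on multilinear Grothendieck inequalities \cite{Bl}. The last step is the argument of Bohnenblust and Karlin \cite{BK}.

\begin{lem}\label{cover}
For each $p\geq1$ there is a constant $C_p$ with the following property. Let $t$ be a real $p$-linear form of norm at most one on $\ell^\infty(S)$. Let $A_1,\ldots,A_J$ be subsets of $S$, and let $\lambda_j\geq0$ satisfy $\sum_j\lambda_j=1$ and $\sum_j\lambda_j\one_{A_j}\geq1-\varepsilon$, where $\varepsilon>0$. Then
\[ \Bigl|t(1,\ldots,1)-\sum_j\lambda_j\,t(\one_{A_j},\ldots,\one_{A_j})\Bigr|\leq C_p\,\varepsilon. \]
\end{lem}

\begin{proof}
Put $b_j:=1-\one_{A_j}$. Let $\mathcal B$ be the finite-dimensional unital complex algebra generated by the $b_j$, with the supremum norm. With the projective norm, $\mathcal B^{\otimes p}$ is a unital Banach algebra, and $t$ defines a functional on it of norm at most $2^p$.

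For $\emptyset\neq I\subset\{1,\ldots,p\}$ let $\Phi_I\in\mathcal B^{\otimes p}$ be the $\lambda$-average over $j$ of the elementary tensor with $b_j$ in the positions of $I$ and $1$ elsewhere. For complex numbers $z_1,\ldots,z_p$ we have
\begin{equation}\label{riesz}
\sum_j\lambda_j\bigotimes_{i=1}^p(1+z_ib_j)=1+\sum_{I\neq\emptyset}\Bigl(\prod_{i\in I}z_i\Bigr)\Phi_I.
\end{equation}
The choice $z_i=-1$ shows that it suffices to prove $\|\Phi_I\|\leq\kappa_{|I|}\varepsilon$ with universal constants $\kappa_q$. By hypothesis this holds for $|I|=1$ with $\kappa_1=1$.

Let $|I|=q\geq2$, and assume the bound for smaller sets. Put
\[ \theta:=\varepsilon\sum_{s=1}^{q-1}\binom qs\kappa_s. \]
Let $\zeta$ be one of $-1$, $e^{2\pi i/3}$, $e^{-2\pi i/3}$. Take $z_i=\zeta$ for two indices in $I$, $z_i=-1$ for the other indices in $I$, and $z_i=0$ outside $I$. Then $|z_i|\leq1$ and $|1+z_i|\leq1$ for all $i$. The left side of \eqref{riesz} therefore has norm at most one, and so
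\[ \|1+(-1)^q\zeta^2\Phi_I\|\leq1+\theta. \]
The three values of $\zeta^2$ are the cube roots of unity, whose convex hull contains the disc of radius $1/2$ about zero. Hence $\|1+w\Phi_I\|\leq1+\theta$ for all $|w|\leq1/2$. Cauchy's estimate for the linear coefficient of the polynomial $(1+w\Phi_I)^m$ gives
\[ m\|\Phi_I\|\leq2(1+\theta)^m. \]
If $\theta\leq1$, the choice $m=\lceil1/\theta\rceil$ yields $\|\Phi_I\|\leq4e\theta$. If $\theta>1$, this bound holds because $\|\Phi_I\|\leq1$. The induction is complete.
\end{proof}

We also need an identity for a $q$-linear form $T$. For each $j=1,\ldots,N$, independently, choose $(\eta_{j1},\ldots,\eta_{jq})$ uniformly among the sign vectors with product one. The product of the signs over a nonempty proper subset of the positions has mean zero. Therefore
\begin{equation}\label{signs}
\sum_jT(u_{j1},\ldots,u_{jq})=\mathbb E\;T\Bigl(\sum_j\eta_{j1}u_{j1},\ldots,\sum_j\eta_{jq}u_{jq}\Bigr).
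\end{equation}

For a module $E$, let $\ell^\infty(\Gamma,E)$ be the module of bounded functions with the supremum seminorm and the action $(\gamma u)(x)=\gamma\cdot u(\gamma^{-1}x)$. It contains $E$ isometrically as the constant functions.

\begin{lem}\label{no_forms}
Let $\Gamma$ be nonamenable, and let $V_1,\ldots,V_p$ be modules. Every bounded invariant multilinear form on $\ell^\infty(\Gamma,V_1)\times\cdots\times\ell^\infty(\Gamma,V_p)$ is zero.
\end{lem}

For positive sesquilinear forms, a related characterization of amenability appears in \cite{PS}. The sets $A$ and $A'$ below are of the kind that Kennedy, Raum, and Salomon use to characterize nonamenability in \cite{KRS}.

\begin{proof}
By a theorem of Furstenberg and Glasner (\cite{Gl}, Chapter III), $\Gamma$ has a minimal strongly proximal action on a compact Hausdorff space $B$ with more than one point. This means that the orbit closure of every probability measure on $B$ contains all point masses. Fix $b\in B$ and disjoint nonempty open sets $U,U'\subset B$. Put
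\[ A:=\{x\in\Gamma\mid xb\in U\},\qquad A':=\{x\in\Gamma\mid xb\in U'\}. \]

Choose a continuous function $0\leq\psi\leq\one_U$ with maximum one. For every probability measure $\mu$ we have $\sup_\gamma\int\gamma\psi\,d\mu=1$. Given $\varepsilon>0$, some convex combination of translates of $\psi$ is therefore everywhere greater than $1-\varepsilon$. Otherwise the Hahn--Banach theorem would separate these combinations from the open convex set of functions greater than $1-\varepsilon$, and the separating measure would be positive. Evaluating on the orbit of $b$, we obtain a convex combination with
\[ \textstyle\sum_j\lambda_j\one_{\gamma_jA}\geq1-\varepsilon\quad\text{on }\Gamma. \]

Suppose that $T$ is an invariant form of norm one. For $S\subset\Gamma$, let $\nu(S)$ be the norm of its restriction to functions supported in $S$. Invariance gives $\nu(\gamma S)=\nu(S)$. Choose $u_i$ in the unit balls with $T(u_1,\ldots,u_p)>1-\varepsilon$, and apply Lemma \ref{cover} to
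\[ t(a_1,\ldots,a_p):=T(a_1u_1,\ldots,a_pu_p). \]
It shows that $\nu(\gamma_jA)\geq1-(1+C_p)\varepsilon$ for some $j$. Since $\varepsilon$ is arbitrary, $\nu(A)=1$. In the same way $\nu(A')=1$. But $A$ and $A'$ are disjoint, so \eqref{signs} with $N=2$ gives $\nu(A)+\nu(A')\leq1$. This is a contradiction.
\end{proof}

\section{Twisted Eilenberg--Mac\,Lane spaces}\label{EM}

Regard the modules $E_k$ as discrete abelian groups, and let
\[ K:=\prod_{k=2}^{n-1}K(E_k,k),\qquad X:=E\Gamma\times_\Gamma K. \]
We use the functorial model in which $K$ is the realization of a simplicial abelian group, so that $\Gamma$ acts by automorphisms. The bundle $X\to B\Gamma$ has a zero section, and $\pi_1(X)=\Gamma$. There are tautological classes $\iota_k\in H^k(X;E_k)$. Every family $\beta_k\in H^k(M;E_k)$ is the pullback of the $\iota_k$ under a lift $f:M\to X$ of the classifying map of the covering (see \cite{Gi}).

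For rational $t>0$, multiplication by $t^k$ on $E_k$ induces a homeomorphism $s_t$ of $X$ over $B\Gamma$. These maps commute, they fix the zero section, and
\[ s_t^*\iota_k=t^k\iota_k. \]

The space $K$ is simply connected and its homotopy groups are $\Q$-vector spaces. Hence so are its reduced integral homology groups. By the theorem of Cartan and Serre (see \cite{MM}, Appendix), $H_*(K;\Q)$ is the free graded-commutative $\Q$-algebra on $\bigoplus E_k$ under the Pontryagin product. In particular, $s_t$ acts on $H_m(K;\Z)$ as multiplication by $t^m$. A monomial $e_1\cdots e_p$ with $e_i\in E_{k_i}$ is represented by the map
\begin{equation}\label{spheres}
S^{k_1}\times\cdots\times S^{k_p}\longrightarrow K
\end{equation}
that adds based maps representing the $e_i$. This map pulls $\iota_k$ back to $\sum_{k_i=k}e_i\,y_i$, where $y_i$ is the generator of the top cohomology of the $i$-th sphere.

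The zero section splits $H_n(X;\Z)$ as $W_0\oplus H_n(X,B\Gamma;\Z)$ with $W_0=H_n(B\Gamma;\Z)$. By the Serre spectral sequence, the second summand is a $\Q$-vector space with a finite filtration whose quotients are subquotients of
\[ H_{n-m}(\Gamma;H_m(K;\Z)),\qquad 1\leq m\leq n. \]
The smallest term of the filtration is the image of $H_n(K;\Z)$. On the quotient with index $m$, the map $s_t$ acts by $t^m$. The numbers $2^m$ are distinct, so the eigenspaces $W_m$ of $s_2$ split the filtration. They are preserved by all $s_t$.

Let $x\in W_m$ with $m\geq1$. By Thom \cite{Th}, some positive multiple $Nx$ is represented by a closed oriented manifold. So is $x$, since $x=(s_{1/N})_*(N^mx)$.

\begin{summ*}
There is a decomposition $H_n(X;\Z)=W_0\oplus\cdots\oplus W_n$ in which $s_t$ acts on $W_m$ by $t^m$. For $m\geq1$, the group $W_m$ is a $\Q$-vector space and all its elements are represented by closed oriented manifolds. Every element of $W_n$ is a sum of images of monomials $e_1\cdots e_p$ of degree $n$.
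\end{summ*}

\section{Existence of stable systolic inequalities}\label{existence}

Let $\beta_k\in H^k(M;E_k)$ for $2\leq k\leq n-1$. For a tuple $\kk=(k_1,\ldots,k_p)$ of such degrees with sum $n$, put
\[ Q_\kk(\beta):=\sup_T\,\bigl|\langle T(\beta_{k_1},\ldots,\beta_{k_p}),[M]\rangle\bigr|, \]
where $T$ ranges over the invariant forms of norm at most one on $E_{k_1}\times\cdots\times E_{k_p}$.

\begin{prop}\label{upper}
For every $\varepsilon>0$ there is a metric $g$ satisfying \eqref{dominate} with
\[ \Vol(M,g)<n^n\sum_\kk Q_\kk(\beta)+\varepsilon. \]
\end{prop}

\begin{proof}
Let $f:M\to X$ induce the classes $\beta_k$, and write $f_*[M]=x_0+\cdots+x_n$ with $x_m\in W_m$. All the $x_m$ are represented by manifolds, the class $x_0$ by $M$ itself. Hence $A(x_m)<\infty$. By Lemma \ref{realize} and subadditivity, it suffices to bound $\sum_mA(x_m)$.

Composing a map to $X$ with $s_{1/2}$ replaces each form $\omega_k$ by $2^{-k}\omega_k$. This divides admissible metrics by $4$ and the cost by $2^n$. Thus
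\[ A(x_m)\leq2^{-n}A\bigl((s_2)_*x_m\bigr)=2^{-n}A(2^mx_m)\leq2^{m-n}A(x_m). \]
It follows that $A(x_m)=0$ for $m<n$.

To estimate a monomial of degree $n$, use the map \eqref{spheres}. Give the $i$-th sphere a round metric of volume $p\|e_i\|+\delta$, and represent $y_i$ by its normalized volume form. The product metric is admissible. Letting $\delta$ tend to zero gives
\[ A(e_1\cdots e_p)\leq p^p\|e_1\|\cdots\|e_p\|. \]
For $x\in W_n$, let $|x|$ be the infimum of $\sum_j\prod_i\|e_{ji}\|$ over all expressions of $x$ as a sum of monomials $\prod_ie_{ji}$. This is a seminorm on the $\Q$-vector space $W_n$, and $A(x)\leq n^n|x|$.

The Hahn--Banach theorem over $\Q$ gives an additive map $\varphi:W_n\to\R$ with $|\varphi(x)|\leq|x|$ for all $x$ and $\varphi(x_n)=|x_n|$. Define
\[ T_\kk(e_1,\ldots,e_p):=\varphi(e_1\cdots e_p). \]
This form is $\Q$-multilinear and has norm at most one, so it is $\R$-multilinear. It is invariant, because a class of $K$ and its $\Gamma$-translates have the same image in $X$. Consider
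\[ u:=\sum_\kk\frac1{p!}\,T_\kk(\iota_{k_1},\ldots,\iota_{k_p})\in H^n(X;\R), \]
where $p$ is the length of $\kk$. Since $s_2^*u=2^nu$, the class $u$ vanishes on $W_m$ for $m<n$.

Evaluate $u$ on the product of spheres \eqref{spheres}, oriented so that $y_1\smile\cdots\smile y_p$ has value one. Only the tuples of length $p$ contribute, and together they give one term for each permutation of the factors. The $y_i$ and the $e_i$ obey the same sign rule, so each of these terms equals $\varphi(e_1\cdots e_p)/p!$. Hence $u$ agrees with $\varphi$ on $W_n$. We conclude that
\[ |x_n|=\langle u,x_n\rangle=\langle f^*u,[M]\rangle\leq\sum_\kk Q_\kk(\beta).\qedhere \]
\end{proof}

Each metric $g$ has a tautological class. Let $E_k(g)$ be the quotient of the real Lipschitz $k$-chains on $\hM$ by the boundaries, with the quotient of the volume seminorm. Sending a simplex to its class in $E_k(g)$ is an equivariant cocycle. It defines
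\[ \beta_k(g)\in H^k(M;E_k(g)). \]
The period map of this class is the inclusion of $H_k(\hM;\R)$ into $E_k(g)$. It is isometric for the stable norm.

\begin{proof}[Proof of Theorem \ref{main}]
Take $E_k:=\ell^\infty(\Gamma,E_k(g_0))$, and let $\beta_k$ be the image of $\beta_k(g_0)$ under the inclusion of the constants. Then $\|\beta_k(\alpha)\|=\|\alpha\|_{g_0}$ for all $\alpha$. By Lemma \ref{no_forms}, every $Q_\kk(\beta)$ is zero. Proposition \ref{upper} provides the required metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\beta\in H^k(M;E)$ be separating. Apply Proposition \ref{upper} with $E_k=E$ and all other modules zero. The resulting metrics satisfy $\stabsys_k(\hM,g)\geq1$ and $\Vol(M,g)<n^nQ(\beta)+\varepsilon$. This proves the upper bound.

For the lower bound we may assume that $n=kp$ and that the systole is positive and finite. (If the lattice is trivial, the zero class is separating.) Let $g$ be any metric, scaled so that $\stabsys_k(\hM,g)=1$. Then $\beta:=\beta_k(g)$ is separating.

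There is a constant $L_n$ such that every closed Riemannian $n$-manifold has a triangulation in which each $n$-simplex is $L_n$-bi-Lipschitz to a regular Euclidean simplex. The thick Delaunay triangulations of \cite{BDG} have this property. Order the vertices of such a triangulation, and compute the cup product by the Alexander--Whitney formula. An $n$-simplex $\Delta$ contributes $\pm T([\Delta_1],\ldots,[\Delta_p])$, where the $\Delta_i$ are the consecutive $k$-faces of a lift of $\Delta$. If $T$ has norm at most one, this is bounded by
\[ \prod_i\Vol_k(\Delta_i)\leq C_n\Vol_n(\Delta). \]
Summing over $\Delta$ gives $Q(\beta)\leq C_n\Vol(M,g)$.
\end{proof}

\section{Amenable coverings}\label{amenable}

The following averaging argument is standard. In degree one, compare the treatment of amenable coverings in \cite{FM}.

\begin{lem}\label{average}
Let $\Gamma_0\subset\Gamma$ be an amenable subgroup of finite index that fixes a subspace $V\subset H_k(\hM;\R)$ pointwise. Let $\lambda$ be a functional on $V$ with $|\lambda(\alpha)|\leq\|\alpha\|_g$. Then $\lambda$ is the restriction of a class $b\in H^k(\hM/\Gamma_0;\R)$ whose dual stable norm is at most one.
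\end{lem}

\begin{proof}
Extend $\lambda$ to $E_k(g)$ by the Hahn--Banach theorem. This gives a real cocycle with $|\lambda(\tau)|\leq\Vol_k(\tau)$ for every simplex $\tau$. Apply an invariant mean to the bounded functions $\gamma\mapsto\lambda(\gamma\tau)$ on $\Gamma_0$. The result is a $\Gamma_0$-invariant cocycle with the same bound and the same values on $V$. It descends to $\hM/\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zero_one}]
The projection does not increase stable norms and is injective on the lattice, so the covering is nondegenerate. If $\Gamma$ is nonamenable, Theorem \ref{main} applies.

The hypothesis also implies that $\Gamma$ acts trivially on $H_k(\hM;\R)$. If $\Gamma$ is amenable, apply Lemma \ref{average} with $\Gamma_0=\Gamma$ to a functional that attains the norm of a given class. It shows that the projection is isometric. Hence $\hM$ and $M$ have the same stable $k$-systole for every metric.
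\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
By nondegeneracy, $H_0$ is discrete in its $d$-dimensional real span $V$, so $H_0\cong\Z^d$. Minkowski's convex body theorem shows that the stable seminorm is a norm on $V$. The group $\Gamma$ preserves this norm and $H_0$. It therefore acts through a finite group $D=\Gamma/\Gamma_0$, as claimed in the introduction. By Theorem \ref{main}, we may assume that $\Gamma$ is amenable.

Suppose first that all frames have height at least $q>0$. Frames exist by Lemma \ref{average}, so $d\geq1$ and $n=kp$. Let $g$ be a metric with $\stabsys_k(\hM,g)=1$. By Mahler's transference theorem (see \cite{Ca}, Chapter VIII), $\Hom(H_0,\Z)$ has a basis whose dual norms are bounded by a constant $C(d)$. Lemma \ref{average} lifts this basis to a frame with the same bound.

The dual of the stable norm is the comass norm (\cite{Fe}, section 4). So the classes of the frame, and their translates under the isometry group $D$, are represented by closed forms of comass at most $2C(d)$. Integrating products of these forms over $M_0$ gives
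\[ q\leq C(n,d)\,|D|\Vol(M,g). \]
Thus $\sigma_k^{st}(\hM/M)>0$.

Conversely, let $b_1,\ldots,b_d$ be a frame of height $q$. Give the modules $E':=\R[\Gamma]^r$ and $E'':=\R[D]^d$, as well as their direct sum $E$, the supremum norm. Through the isomorphisms
\[ H_c^k(\hM;\R)\cong H^k(M;\R[\Gamma]),\qquad H^k(M_0;\R)\cong H^k(M;\R[D]), \]
the $z_i$ and the $b_j$ define classes $\beta'$ and $\beta''$ with values in $E'$ and $E''$. The class $\beta=\beta'+\beta''$ is separating. Indeed, a lattice class outside $H_0$ has a nonzero integral period on a translate of some $z_i$. A nonzero class in $H_0$ has one on some $b_j$. If $k$ does not divide $n$, then $Q(\beta)=0$, so assume $n=kp$.

Let $T$ be an invariant $p$-linear form on $E$ of norm at most one. Suppose that each of $u_1,\ldots,u_p$ lies in $E'$ or in $E''$, and that at least one is a nonzero element of $E'$. Then $r\geq1$, so $\Gamma_0$ is infinite. Let $F\subset\Gamma$ be the finite union of the supports of those $u_i$ that lie in $E'$. Choose $\gamma_1,\ldots,\gamma_N\in\Gamma_0$ such that the sets $\gamma_jF$ are disjoint. The $\gamma_j$ fix $E''$. Applying \eqref{signs} to the arguments in $E'$ gives
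\[ N\,|T(u_1,\ldots,u_p)|=\Bigl|\sum_jT(\gamma_ju_1,\ldots,\gamma_ju_p)\Bigr|\leq\prod_i\|u_i\|. \]
Since $N$ is arbitrary, $T(u_1,\ldots,u_p)=0$.

Consequently, $T(\beta,\ldots,\beta)=T(\beta'',\ldots,\beta'')$. Pulled back to $M_0$, this class is a combination of $(d|D|)^p$ products of translates of the $b_j$, with coefficients of absolute value at most one. Hence $Q(\beta)\leq(d|D|)^pq$. If there are frames of arbitrarily small height, Theorem \ref{criterion} gives $\sigma_k^{st}(\hM/M)=0$.
\end{proof}

\section{Examples}\label{examples}

We first construct the manifold announced after Corollary \ref{zero_one}. Let $p\geq3$, and choose four disjoint projective lines in $\CP^p$ with disjoint closed tubular neighbourhoods $U_1,\ldots,U_4$. Their normal bundles are isomorphic. They have real rank $2p-2\geq4$ over $S^2$, so they split off a trivial real line bundle. There are therefore disc bundle isomorphisms $U_1\to U_2$ and $U_3\to U_4$ that preserve the orientation of the base and reverse that of the fibre.

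Let $P$ be the complement of the interiors of the $U_i$. Glue its boundary components in pairs by these isomorphisms. The result is a closed oriented manifold $M$.

By general position, $P$ and the $\partial U_i$ are simply connected, and the inclusions $\partial U_i\subset P\subset\CP^p$ induce isomorphisms on second homology. Thus $\pi_1(M)$ is free of rank two. Every connected covering of $M$ consists of copies of $P$ glued along a connected graph, and each gluing matches the positive generators of second homology. By the Mayer--Vietoris sequence, the second homology of the covering is $\Z$ and maps isomorphically onto $H_2(M;\Z)$.

Attaching $U_1\times[0,1]$ and $U_3\times[0,1]$ to $\CP^p\times[0,1]$ along the two pairs of neighbourhoods gives a bordism from $\CP^p$ to $M$. The hyperplane class extends over it. Its restriction is a generator $a\in H^2(M;\Z)$ with $\langle a^p,[M]\rangle=1$. Theorem \ref{known} and Gromov's value for $\CP^p$ give $\sigma_2^{st}(M)=1/p!$. Corollary \ref{zero_one} now yields the following.

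\begin{cor}
Every group $\Gamma$ generated by two elements is the deck group of a covering $\hM$ of this manifold $M$. For each such covering,
\[ \sigma_2^{st}(\hM/M)=\begin{cases}1/p!&\text{if $\Gamma$ is amenable,}\\0&\text{otherwise.}\end{cases} \]
\end{cor}

In particular, fix the volume of $M$ to be one. The generator of $\pi_2(M)\cong\Z$ then has stable norm at most $(p!)^{1/p}$ in every finite covering. In the universal covering its stable norm can be arbitrarily large, although $\pi_1(M)$ is residually finite.

Amenability alone does not carry the inequality to a covering. The manifold $\CP^p\#T^{2p}$, $p\geq2$, has positive stable $2$-systolic constant by Theorem \ref{known}. The second homology of its universal covering is the group ring of $\Z^{2p}$. It is detected by the translates of a single compactly supported class, the hyperplane class of one summand. This class is separating for the supremum norm, so the covering is nondegenerate. It is tame with $H_0=0$. By Theorem \ref{tame}, its stable $2$-systolic constant vanishes.

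Finally, let $\Gamma=\Z$ and $\Lambda=\Q[t,t^{-1}]$. Then $H_k(\hM;\Q)$ is finitely generated over the principal ideal domain $\Lambda$. By the universal coefficient theorem, $H_c^k(\hM;\Q)=H^k(M;\Lambda)$ maps onto $\Hom_\Lambda(H_k(\hM;\Q),\Lambda)$. Choose finitely many classes mapping to generators, and clear denominators. Their translates have as common kernel the torsion submodule, which is finite-dimensional over $\Q$. Hence every infinite cyclic covering is tame, and Theorem \ref{tame} decides whether it satisfies \eqref{ineq}.

\end{document}
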